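\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Counting parabolic subgroups of full support with descent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douvropoulos gave a product formula, refined by conjugacy types, for the number of parabolic subgroups of a finite Coxeter group that have full support and extend a standard parabolic subgroup by one reflection. His proof rests on theorems of Zaslavsky and Greene--Zaslavsky about bounded regions of hyperplane arrangements. We give a short case-free proof that uses neither. It counts group elements, and its main step is a cancellation over minimal coset representatives.
\end{abstract}

\maketitle

\section{The theorem}

Let $W$ be a finite Coxeter group with simple reflections $S$, acting as a reflection group on a Euclidean space $V$ of dimension $|S|$. A \emph{flat} is an intersection of hyperplanes $\gamma^\perp$ with $\gamma$ a root; the empty intersection is $V$. The letters $U,X,Y,Z$ always denote flats.

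Write $[X]$ for the $W$-orbit of $X$, and $W_X$ and $N(X)$ for its pointwise and setwise stabilizers. The group $W_X$ is a \emph{parabolic subgroup of type} $[X]$. It has \emph{full support} if it lies in no $\langle J\rangle$ with $J\subsetneq S$. Its \emph{core} is the largest $I\subseteq S$ with $\langle I\rangle\le W_X$, and the type of the core is the type of $\langle I\rangle$.

The restriction of the reflection arrangement to $X$ has characteristic polynomial
\[
\chi_X(t)=\sum_{Z\subseteq X}\mu(X,Z)\,t^{\dim Z},
\]
where $\mu$ is the M\"obius function of the flats under reverse inclusion. For $d=\dim X\ge1$, its roots $1=b_1^X,b_2^X,\dots,b_d^X$ are the \emph{Orlik--Solomon exponents}. They are positive integers \cite{OS}, but we shall not need this.

\begin{theorem}
Let $X,Y$ be flats with $d=\dim X=\dim Y+1$, and let $u_{[X],[Y]}$ be the number of flats in $[Y]$ that are contained in $X$. Put
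\[
M=\frac{2\,u_{[X],[Y]}}{[N(X):W_X]}\prod_{i=2}^{d}(b_i^X-1).
\]
\begin{enumerate}
\item[(a)] There are exactly $M$ pairs $\langle I\rangle\le W_Z$, with $I\subseteq S$, such that $\langle I\rangle$ has type $[X]$ and $W_Z$ has type $[Y]$ and full support.
\item[(b)] If $d\ge2$, exactly $M$ parabolic subgroups have type $[Y]$, full support, and core of type $[X]$.
\end{enumerate}
\end{theorem}

Part (b) is the main theorem of Douvropoulos \cite[Theorem 3.7]{D}, stated there for irreducible $W$. We follow the arXiv version of \cite{D}. The condition $d\ge2$ is left implicit there (the origin is excluded in its Proposition 2.7), and it is necessary. Indeed, if $d=1$ then $W_Y=W$ has core $S$, so the count in (b) is $0$ while $M>0$. Part (a) is the form of the theorem that also holds for $d=1$.

\subsection*{Previous work}
For irreducible $W$ of rank $n$, take $X=V$ and sum over $[Y]$. This gives Chapoton's formula $\frac{nh}{|W|}\prod_{i=2}^n(e_i-1)$ for the number of reflections of full support, where $h$ is the Coxeter number and the $e_i$ are the exponents. Chapoton \cite{C} checked it case by case. Thiel \cite{T} proved it uniformly for Weyl groups and refined it by root length, using a theorem of Sommers \cite{Som}.

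The only proof of the full theorem that I know is the one in \cite{D}. It reduces the problem to counting certain chambers of restricted arrangements, and it converts these into bounded regions of affine arrangements. It then quotes the number of those regions from Greene and Zaslavsky \cite[Theorem 3.4]{GZ}, whose result rests on Zaslavsky's enumeration of bounded regions \cite{Z}.

\subsection*{What is new}
The contribution of this note is the proof. It replaces the theory of bounded regions by one observation: a certain set $P(w)\subseteq S$ never equals the descent set of $w$. The reductions to restricted arrangements are replaced by a single count of elements of $W$. Apart from M\"obius inversion, the proof uses only the three textbook facts (F1)--(F3) below. Section~\ref{sec:compare} compares the two proofs and credits the ideas borrowed.

\section{Background}

Let $(\alpha_s)_{s\in S}$ be the simple roots and $(\omega_s)_{s\in S}$ the dual basis. The \emph{standard flats} are
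\[
V_K=\operatorname{span}\{\omega_s:s\in K\}=\bigcap_{s\notin K}\alpha_s^\perp\qquad(K\subseteq S).
\]
The \emph{descent set} of $w\in W$ is $D(w)=\{s\in S: w\alpha_s\text{ is a negative root}\}$. We use the following facts from the first chapter of \cite{H}.

\begin{enumerate}
\item[(F1)] The coefficients $(\gamma,\omega_s)$ of a root $\gamma$ in the simple roots are all $\ge0$ or all $\le0$ (\S1.3). Applying this to $w^{-1}\gamma$, the same holds for the numbers $(\gamma,w\omega_s)$, for any fixed $w\in W$.
\item[(F2)] Every $W$-orbit in $V$ contains a \emph{dominant} vector $p$, meaning that $(p,\gamma)\ge0$ for all positive roots $\gamma$. The pointwise stabilizer of $V_K$ is $\langle S\setminus K\rangle$ (\S1.12).
\item[(F3)] Every coset in $W/\langle S\setminus K\rangle$ contains exactly one $w$ with $D(w)\subseteq K$, namely its shortest element (\S\S1.6, 1.7, 1.10).
\end{enumerate}

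Put $\beta(X)=(-1)^{\dim X-1}\chi_X'(1)$; this is Crapo's beta invariant \cite{Cr}. For $X\ne\{0\}$ it equals $\prod_{i\ge2}(b_i^X-1)$, because $b_1^X=1$. By M\"obius inversion, the definition of $\chi_X$ says that $\sum_{Z\subseteq X}\chi_Z(t)=t^{\dim X}$. Differentiating at $t=1$ gives
\begin{equation}\label{eq:beta}
\sum_{Z\subseteq X}(-1)^{\dim Z-1}\beta(Z)=\dim X .
\end{equation}

\section{The proof}

For a root $\alpha$ and a flat $Z$, define
\[
E_\alpha(Z)=\{w\in W:\ \text{for some }K\subseteq S,\ \ Z=wV_K\text{ and }(\alpha,w\omega_s)>0\text{ for all }s\in K\},
\]
and put $e_\alpha(Z)=|E_\alpha(Z)|/|W_Z|$. The set $K$ is determined by $w$ and $Z$.

\begin{lemma}\label{lem:cancel}
If $X\not\subseteq\alpha^\perp$, then $\displaystyle\sum_{Z\subseteq X}(-1)^{\dim Z}e_\alpha(Z)=0$.
\end{lemma}

\begin{proof}
Let $X^+=\{v\in X:(\alpha,v)>0\}$ and choose $p\in X^+$. Applying an element of $W$ to $(X,\alpha,p)$ does not change the sum, so by (F2) we may assume that $p$ is dominant. For $w\in W$ put
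\[
P(w)=\{s\in S: w\omega_s\in X^+\}.
\]
The pairs $(Z,w)$ with $Z\subseteq X$ and $w\in E_\alpha(Z)$ correspond, through $Z=wV_K$, to the pairs $(K,w)$ with $K\subseteq P(w)$. By (F2) we have $|W_Z|=|\langle S\setminus K\rangle|$, and the condition $K\subseteq P(w)$ depends only on the coset $w\langle S\setminus K\rangle$. Counting each coset by its representative from (F3) gives
\[
\sum_{Z\subseteq X}(-1)^{\dim Z}e_\alpha(Z)
=\sum_{K\subseteq S}(-1)^{|K|}\,\frac{\#\{w:K\subseteq P(w)\}}{|\langle S\setminus K\rangle|}
=\sum_{w\in W}\ \sum_{D(w)\subseteq K\subseteq P(w)}(-1)^{|K|}.
\]
The inner sum vanishes unless $D(w)=P(w)$. We show that this never happens.

Suppose that $D(w)=P(w)$. We have $p=\sum_s c_s\,w\omega_s$ with $c_s=(p,w\alpha_s)$. Since $p$ is dominant, $c_s\le0$ for $s\in D(w)$ and $c_s\ge0$ otherwise. Hence
\[
q:=p+\sum_{s\in P(w)}|c_s|\,w\omega_s=\sum_{s\notin P(w)}|c_s|\,w\omega_s .
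\]
The first expression shows that $q\in X^+$. The second then gives an $r\notin P(w)$ with $c_r\ne0$ and $(\alpha,w\omega_r)>0$. For every root $\gamma$ orthogonal to $X$ we have
\[
0=(\gamma,q)=\sum_{s\notin P(w)}|c_s|\,(\gamma,w\omega_s).
\]
By (F1) no two terms have opposite signs, so $(\gamma,w\omega_r)=0$. The flat $X$ is the intersection of these hyperplanes $\gamma^\perp$, so $w\omega_r\in X$. Thus $w\omega_r\in X^+$, which contradicts $r\notin P(w)$.
\end{proof}

\begin{lemma}\label{lem:count}
If $X\not\subseteq\alpha^\perp$, then $|E_\alpha(X)|=|W_X|\,\beta(X)$.
\end{lemma}

\begin{proof}
Both $f=e_\alpha$ and $f=\beta$ satisfy
\[
\sum_{Z\subseteq X,\ Z\not\subseteq\alpha^\perp}(-1)^{\dim Z-1}f(Z)=1
\qquad\text{for every flat }X\not\subseteq\alpha^\perp .
\]
For $e_\alpha$ this is Lemma~\ref{lem:cancel}, because $e_\alpha(\{0\})=1$ and $e_\alpha(Z)=0$ for all other $Z\subseteq\alpha^\perp$. For $\beta$, subtract \eqref{eq:beta} for $X\cap\alpha^\perp$ from \eqref{eq:beta} for $X$. These equations determine $f(X)$ by induction on $\dim X$, so $e_\alpha(X)=\beta(X)$.
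\end{proof}

\begin{proof}[Proof of the Theorem]
A flat is the fixed space of its pointwise stabilizer, so $W_U\le W_Z$ if and only if $Z\subseteq U$. By (F2), the groups $\langle I\rangle$ are the groups $W_U$ with $U$ standard. Hence $W_Z$ has full support if and only if $Z$ contains no $\omega_s$. Likewise, the core of $W_Z$ generates $W_U$, where $U$ is the smallest standard flat containing $Z$.

(a) We must count the set $\mathcal F$ of pairs $(U,Z)\in[X]\times[Y]$ such that $U$ is standard, $Z\subset U$, and $Z$ contains no $\omega_s$. There are $|\mathcal F|\cdot|N(X)|$ triples $(U,Z,w)$ with $(U,Z)\in\mathcal F$, $w\in W$ and $wU=X$.

Such a triple is determined by $w$ and $Y'=wZ$, and $Y'$ is one of the $u_{[X],[Y]}$ flats of $[Y]$ contained in $X$. Fix $Y'$ and choose a root $\alpha$ with $Y'=X\cap\alpha^\perp$. An element $w$ occurs with $Y'$ exactly when $X=wV_K$ for some $K$ and no $w\omega_s$ lies in $Y'$. The vectors $w\omega_s$ lying in $wV_K$ are those with $s\in K$, so the last condition says that $(\alpha,w\omega_s)\ne0$ for all $s\in K$. By (F1), the elements that occur are therefore those of $E_\alpha(X)\cup E_{-\alpha}(X)$. This union is disjoint because $|K|=d\ge1$. Lemma~\ref{lem:count} now gives
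\[
|\mathcal F|\cdot|N(X)|=u_{[X],[Y]}\cdot2\,|W_X|\,\beta(X),
\]
that is, $|\mathcal F|=M$.

(b) Let $d\ge2$ and $(U,Z)\in\mathcal F$. Then $Z$ is nonzero and contains no $\omega_s$, so it is not standard. Since $Z$ has codimension one in $U$, the smallest standard flat containing $Z$ is $U$. Thus $(U,Z)\mapsto W_Z$ is a bijection from $\mathcal F$ onto the set of subgroups counted in (b).
\end{proof}

\section{Comparison and credit}\label{sec:compare}

The proof in \cite{D} has two main parts.

\begin{enumerate}
\item It shows that $2\beta$ chambers of an arrangement meet a given hyperplane of it only at the origin. For this it adds an affine hyperplane, determines which of the new regions are bounded, and quotes \cite{GZ} (Proposition 2.9 and Corollary 2.10 there). Lemmas~\ref{lem:cancel} and~\ref{lem:count} replace all of this, including the proofs of the quoted theorems. They need no affine arrangements, boundedness arguments, topology or deletion--restriction.
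\item It develops nearest faraway flats and their associated faces, transfers them to restricted arrangements, and double counts in each restriction (Lemma 2.4, Proposition 2.7, Lemma 2.12 and Corollary 3.6 there). It then averages over all chambers and regroups the sum by faces. The count of triples $(U,Z,w)$ replaces these steps.
\end{enumerate}

I have kept two ideas from \cite{D}: reading support and core as inclusions of flats, and averaging over $W$. In geometric language, Lemma~\ref{lem:count} is the Greene--Zaslavsky theorem for restrictions of reflection arrangements, so only its proof is claimed as new. The pattern of an alternating sum followed by inversion over flats goes back to Zaslavsky \cite{Z}.

Sorting cosets by descent sets is the device behind Solomon's alternating sum formula (\cite{Sol}; see \cite[\S1.11]{H}) and Bj\"orner's shelling of the Coxeter complex \cite{Bj}. Subcomplexes cut out by half-spaces have been studied through the weak order and shellings in \cite{EMR,BHS,DJ}. The last two of these papers treat generic half-spaces and take their chamber counts from \cite{GZ}.

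\end{document}
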